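# Cyclicity of the peripheral spectrum of eventually positive operators without growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every individually eventually positive operator on a Banach lattice with order continuous norm has cyclic peripheral spectrum. No growth or compactness condition is needed. Among separable Banach lattices, this property characterises order continuity of the norm. For uniformly eventually positive operators, cyclicity holds on every Banach lattice. For uniformly asymptotically positive operators, we show that power boundedness can be weakened to Abel boundedness, but cannot be replaced by any unbounded growth rate for the powers.

## 1. Introduction

Let $E\ne\{0\}$ be a complex Banach lattice, let $T\in\mathcal L(E)$, and let $\mathbb T$ be the unit circle. The peripheral spectrum $\sigma_{\rm per}(T)=\sigma(T)\cap r(T)\mathbb T$ is *cyclic* if $r(T)\lambda\in\sigma(T)$ with $\lambda\in\mathbb T$ implies $r(T)\lambda^m\in\sigma(T)$ for all $m\in\mathbb Z$. Following [G], we call $T$

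- *uniformly eventually positive* if $T^n\ge0$ for all large $n$;
- *individually eventually positive* if, for each $x\ge 0$, we have $T^nx\ge0$ for all large $n$;
- *weakly eventually positive* if, for each $x\in E_+$ and $x'\in E'_+$, we have $\langle x',T^nx\rangle\ge0$ for all large $n$.

Write $d_+(x)=\operatorname{dist}(x,E_+)$ and $R(\mu,T)=(\mu-T)^{-1}$. If $r(T)=1$, put
$$\Delta_N=\sup\{d_+(T^nx): n\ge N,\ x\ge0,\ \|x\|\le1\}.$$
Then $T$ is *uniformly asymptotically positive* if $\Delta_N\to0$. It is *Abel bounded* if $\sup_{r>1}(r-1)\|R(r,T)\|<\infty$.

### Known results

Lotz [L] and Krieger [K] proved cyclicity for Abel bounded positive operators. Dobrick [D1] recently proved it for **all positive operators**, settling the cyclicity conjecture.

Glück [G, Corollary 5.4] showed that $r(T)\in\sigma(T)$ for weakly eventually positive $T$. He also proved cyclicity for **power bounded, uniformly asymptotically positive** operators with $r(T)=1$ [G, Theorem 7.1]. He left open:

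1. whether Abel boundedness suffices in that theorem;
2. whether individually eventually positive operators have cyclic peripheral spectrum, even when $T/r(T)$ is power bounded;
3. whether the operators in question 2 are uniformly asymptotically positive.

See the discussion after Theorem 7.1 and Remark 7.3(b) in [G]. Question 2 is repeated in [AG, Section 3].

Dobrick's theorem does not answer these questions. Even on $\ell^2$, an individually eventually positive operator may have no positive large power [D2]. For uniformly eventually positive $T$, applying [D1] to $T^n$ shows only that $\{\lambda^n:\lambda\in\sigma_{\rm per}(T)\}$ is cyclic for large $n$. Every nondegenerate arc has that property.

### New results

**Theorem A.** *Let $T\in\mathcal L(E)$ be individually eventually positive.*

*(a) If $E$ has order continuous norm, for example if $E=L^p$ with $1\le p<\infty$, then $\sigma_{\rm per}(T)$ is cyclic.*

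*(b) If $T$ is uniformly eventually positive, then $\sigma_{\rm per}(T)$ is cyclic, for arbitrary $E$.*

*(c) If $r(T)=1$ and $\lambda\in\mathbb T$ is an eigenvalue of $T$, then $\lambda^m\in\sigma(T)$ for all $m\in\mathbb Z$, for arbitrary $E$.*

Part (b) contains Dobrick's theorem, which we do not use. The hypothesis in (a) is optimal for separable lattices.

**Theorem B.** *Let $E$ be separable and suppose its norm is not order continuous. Let $Z\subseteq\mathbb T$ be a closed set that contains $1$ and is invariant under complex conjugation. Then $Z$ is the peripheral spectrum of a power bounded, individually eventually positive operator on $E$. It is also the peripheral spectrum of a weakly eventually positive contraction on $\ell^2$.*

Thus **a separable Banach lattice has order continuous norm if and only if every individually eventually positive operator on it has cyclic peripheral spectrum.** In particular, the answer to question 2 is yes on $L^p$ for $p<\infty$, and no on $C[0,1]$. By [G, Theorem 7.1], Theorem B also shows that question 3 has a negative answer in general.

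The next theorem answers question 1 affirmatively.

**Theorem C.** *Let $r(T)=1$ and let $T$ be uniformly asymptotically positive. Suppose that*
$$\liminf_{N\to\infty}\frac{\Delta_N}{N}\,\|R(1+t/N,T)\|=0\qquad\text{for every }t>0.$$
*Then $\sigma_{\rm per}(T)$ is cyclic. This applies if $T$ is Abel bounded. More generally, it applies if, for some $\alpha\ge0$, we have $\Delta_N=o(N^{-\alpha})$ and $\|R(r,T)\|=O((r-1)^{-1-\alpha})$ as $r\downarrow1$.*

In contrast to Theorem A, some growth condition is necessary here.

**Theorem D.** *Let $1\le p<\infty$ and $1\le\omega_n\to\infty$. There is a real operator $T$ on $\ell^p$ such that $\|T^n\|=O(\omega_n)$, the operator norm distance from $T^n$ to the positive operators tends to $0$, and $\sigma_{\rm per}(T)=\{1,i,-i\}$.*

### Method and conventions

Ultrapowers and twisting by the signum of an eigenvector are classical tools [S, Chapter V]. Dobrick [D1] forms trigonometric averages of such twists, and uses operator domination together with Vesentini's subharmonicity theorem.

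We also use trigonometric combinations of twists, but domination is unavailable in our setting. Instead, if a power of a peripheral spectral value is missing from the spectrum, we construct by a contraction argument a single vector that an average of powers of $T$ expands by a fixed factor. This requires positivity only near a compact set of test vectors, and Baire's theorem provides it there.

An inequality between vectors includes the assertion that both are real. For $u>0$, Kakutani's theorem identifies the principal ideal $E_u$, with its gauge norm, with a space $C(\Omega)$ in which $u$ is the constant function $1$. We write $u\otimes\varphi$ for the operator $x\mapsto\varphi(x)u$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $\hat E\supseteq E$ and $\hat T$ be the corresponding ultrapowers. The map $T\mapsto\hat T$ is an isometric unital algebra homomorphism, and every peripheral spectral value of $T$ is an eigenvalue of $\hat T$ (see [G, Section 7]).

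## 2. A missing power produces an expanding vector

Let $r(T)=1$ and $\lambda\in\mathbb T$. A *realisation* of $\lambda$ consists of a complex Banach lattice $F$, operators $T_n\in\mathcal L(F)$ for $n\ge n_0$, and a unit vector $z\in F$, such that
$$T_nT_k=T_{n+k},\qquad T_nz=\lambda^nz,\qquad \Big\|\sum a_nT_n\Big\|\le\Big\|\sum a_nT^n\Big\|. \tag{1}$$
The last inequality is required for all finite linear combinations.

**Throughout this section, fix a realisation of $\lambda$ and an integer $m\ge1$ with $\lambda^m\notin\sigma(T)$.**

Put $w=|z|$. In $F_w\cong C(\Omega)$ the function $z$ is unimodular. Let $U:F_w\to F_w$ be multiplication by this function, so that $Uw=z$ and $|Uf|=|f|$.

### Constants and averages

Let $c=m^{-2}$ and $L=m^2+1$. At $q=1$, the function $q^{-1}+cq^L$ has value $1+c$ and derivative $c>0$. We can therefore fix $q,\varepsilon\in(0,1)$ and an integer $d\ge3$, depending only on $m$, such that
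$$\kappa:=\frac{\gamma}{(1+\varepsilon)q^{-1}+cq^L}>1,\qquad\text{where }\gamma:=(1+c)\cos(\pi/d).$$
Note that $\gamma>1\ge c$.

For $N\ge \max(n_0,1)$, define
$$p_N(\xi)=\xi^N\Big(\frac{1+\xi}2\Big)^N\frac1N\sum_{j=0}^{N-1}\xi^j=\sum_np_{N,n}\xi^n .$$
The coefficients lie in $[0,1/N]$, sum to $1$, and vanish unless $N\le n\le3N$. Put
$$A_N=\sum_n p_{N,n}T_n,\qquad B_N=\sum_n p_{N,n}\lambda^{-n}T_n,\qquad C_N=\sum_n p_{N,n}\lambda^{-mn}T_n .$$
Then $B_Nz=z$.

Since $\lambda^m\notin\sigma(T)$, the spectral radius $\beta$ of $(1+\lambda^{-m}T)/2$ is less than $1$. Also $\max_{n\le3N}\|T^n\|=e^{o(N)}$. Hence (1) gives
$$\limsup_N\|B_N\|^{1/N}\le1,\qquad \limsup_N\|C_N\|^{1/N}\le\beta .$$
Choose $s\in(0,1)$ with $s^L>\beta$, and set $\tau_N=s^N$. For all large $N$,
$$\|B_N\|\tau_N+2\|C_N\|\tau_N^{-L}\le\tfrac12. \tag{2}$$
We consider only such $N$, and often omit the subscript $N$.

### Truncations of $w$

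**Lemma 1.** *There are vectors $w_k\in[0,w]$ $(k\in\mathbb Z)$, depending on $N$, such that $w_k=0$ for $k\le0$, $\|w-w_k\|\le\tau^k$ for $k\ge1$, and*
$$w_k\le\big(|BUw_{k+1}|-|CU^m(w_{k+1}-w_{k-L})|\big)^+\qquad(k\in\mathbb Z). \tag{3}$$

*Proof.* Let $Y$ be the set of sequences $(y_k)_{k\in\mathbb Z}$ in $[0,w]$ with $y_k=w$ for $k\le0$ and $\|y_k\|\le\tau^k$ for all $k$. It is nonempty and complete for the metric $\sup_k\tau^{-k}\|y_k-y_k'\|$. Define $\Phi(y)_k=w$ for $k\le0$, and
$$\Phi(y)_k=w\wedge\big(|BUy_{k+1}|+|CU^m(y_{k-L}-y_{k+1})|\big)\qquad(k\ge1).$$
By (2), for $k\ge1$,
$$\|\Phi(y)_k\|\le\|B\|\tau^{k+1}+\|C\|(\tau^{k-L}+\tau^{k+1})\le\tfrac12\tau^k.$$
Thus $\Phi$ maps $Y$ into itself. The maps $f\mapsto|f|$ and $f\mapsto w\wedge f$ are $1$-Lipschitz, so the same estimate for differences shows that $\Phi$ is $\frac12$-Lipschitz.

Let $y$ be its fixed point and put $w_k=w-y_k$. For $k\ge1$,
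$$w_k=\big(w-|BUy_{k+1}|-|CU^m(w_{k+1}-w_{k-L})|\big)^+ .$$
Since $BUw=z$, we have $w-|BUy_{k+1}|\le|z-BUy_{k+1}|=|BUw_{k+1}|$. This proves (3) for $k\ge1$. For $k\le0$ it is trivial. ∎

Define
$$x_N=(1-q)\sum_{k\ge1}q^{k-1}w_k\in[0,w].$$
Then $\|w-x_N\|\le\tau_N\to0$.

### Test vectors

For $a,b\in[0,w]$ and $\eta\in\mathbb T$, put
$$h(a,b,\eta)=(1+\varepsilon)b+ca-(1+c)\operatorname{Re}(\eta Ub)+c\operatorname{Re}\big(\eta^mU^m(b-a)\big).$$
At a point of $\Omega$ where $\eta z=e^{i\vartheta}$, this equals
$$\varepsilon b+b\big[(1+c)(1-\cos\vartheta)-c(1-\cos m\vartheta)\big]+ca(1-\cos m\vartheta).$$
The bracket is nonnegative because $1-\cos m\vartheta\le m^2(1-\cos\vartheta)$. Consequently $\varepsilon b\le h(a,b,\eta)\le6w$, where the upper bound is immediate from the definition. Let
$$\mathcal H_N=\{w_{k+1},\ h(w_{k-L},w_{k+1},\eta):k\ge0,\ \eta\in\mathbb T\}\subseteq[0,6w],$$
$$\mathcal H=\{w,\ h(0,w,\eta),\ h(w,w,\eta):\eta\in\mathbb T\}\subseteq[\varepsilon w,6w].$$
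The set $\mathcal H$ is compact and independent of $N$. Since $h$ is $2$-Lipschitz in $a$ and $5$-Lipschitz in $b$,
$$\operatorname{dist}(f,\mathcal H)\le7\tau_N\qquad(f\in\mathcal H_N). \tag{4}$$

**Proposition 2.** *Let $\delta\ge0$. Suppose that, for all $n\ge N$,*
$$\|\operatorname{Im}T_nf\|\le\delta\quad(f\in[-w,w]),\qquad \|(\operatorname{Re}T_nf)^-\|\le\delta\quad(f\in\mathcal H_N).$$
*Then $\|(\kappa x_N-\operatorname{Re}A_Nx_N)^+\|\le K\delta$, where $K$ depends only on $m$.*

*Proof.* For real vectors, write $f\preceq g$ if $\|(f-g)^+\|$ is at most $\delta$ times a constant depending only on $m$. Fix $k\ge0$ and put
$$a=w_{k-L},\qquad b=w_{k+1},\qquad g=\operatorname{Re}A\big((1+\varepsilon)b+ca\big).$$
By hypothesis, for every $\eta\in\mathbb T$,
$$0\preceq\sum_np_{N,n}\operatorname{Re}T_nh(a,b,\eta\lambda^{-n}).$$
If $|f|\le w$, then $\operatorname{Re}T_n(\operatorname{Re}f)-\operatorname{Re}T_nf=\operatorname{Im}T_n(\operatorname{Im}f)$ has norm at most $\delta$. Expanding $h$ therefore gives
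$$(1+c)\operatorname{Re}(\eta BUb)-c\operatorname{Re}\big(\eta^mCU^m(b-a)\big)\preceq g.$$
Since $c\le\gamma$, it follows that
$$(1+c)\operatorname{Re}(\eta BUb)-\gamma|CU^m(b-a)|\preceq g. \tag{5}$$
We also have $0\preceq g$, because $a,b\in\mathcal H_N\cup\{0\}$.

Take the supremum of $0$ and the left sides of (5), with $\eta$ ranging over the $d$-th roots of unity. The errors of these $d+1$ inequalities at most add. Since $\sup_{\eta^d=1}\operatorname{Re}(\eta f)\ge\cos(\pi/d)|f|$ for all $f\in F$, inequality (3) yields
$$\gamma w_k\preceq\operatorname{Re}A\big((1+\varepsilon)w_{k+1}+cw_{k-L}\big)\qquad(k\ge0).$$
Multiply by $(1-q)q^{k-1}$ and sum over $k\ge0$. As $w_k=0$ for $k\le 0$, the result is
$$\gamma x_N\preceq\big((1+\varepsilon)q^{-1}+cq^L\big)\operatorname{Re}Ax_N .$$
This is the assertion. ∎

## 3. Individual eventual positivity is locally uniform

A sequence $(T_n)$ in $\mathcal L(F)$ is *individually eventually positive* if, for each $x\ge0$, we have $T_nx\ge0$ for all large $n$.

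**Lemma 3.** *Let $(T_n)$ be such a sequence on any Banach lattice $F$.*

*(i) There are $u\in F_+$ and $N$ such that, for $n\ge N$, the operator $T_n$ is real, $T_nu\ge0$, and $T_ny\ge-\|y\|T_nu$ for all $y\ge0$.*

*(ii) Let $x\in F_+$ and let $J$ be the closure of $F_x$. There are $N$ and $\rho>0$ such that $T_ny\ge0$ whenever $n\ge N$, $y\in J_+$ and $\|y-x\|<\rho$.*

*Proof.* The closed convex cones $\mathcal P_N=\{y\ge0:T_ny\ge0\text{ for all }n\ge N\}$ increase and have union $F_+$.

(i) By Baire's theorem, some $\mathcal P_N$ has an interior point $u$ relative to $F_+$. After scaling $u$, we have $u+y\in\mathcal P_N$ for all $y\ge0$ with $\|y\|\le1$. The assertions follow.

(ii) By Baire's theorem, some $\mathcal P_{N_1}\cap J_+$ has nonempty interior relative to $J_+$. This interior meets the dense set $(F_x)_+$ and is invariant under multiplication by positive scalars. It therefore contains some $u\in[0,x]$. Choose $\rho_1>0$ such that
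$$y\in J_+,\quad\|y-u\|<2\rho_1\quad\Longrightarrow\quad y\in\mathcal P_{N_1}.$$

Next apply Baire's theorem to the nonempty open subset $\{v:\|x-u-v\|<\rho_1\}$ of the complete metric space $[0,x-u]$. We obtain a point $v$ in this subset, an integer $N\ge N_1$ and $\rho\in(0,\rho_1)$ such that
$$v'\in[0,x-u],\quad\|v'-v\|<\rho\quad\Longrightarrow\quad v'\in\mathcal P_N .$$

Let $y\in J_+$ with $\|y-x\|<\rho$. Since $v\le x$,
$$\|y\wedge v-v\|\le\|y-x\|<\rho,\qquad\|(y-v)^+-u\|\le\|y-x\|+\|x-v-u\|<2\rho_1 .$$
Both summands of $y=y\wedge v+(y-v)^+$ thus belong to $\mathcal P_N$. ∎

**Proposition 4.** *Let $r(T)=1$. If $\lambda\in\mathbb T$ has a realisation in which $(T_n)$ is individually eventually positive, then $\lambda^m\in\sigma(T)$ for all $m\in\mathbb Z$.*

*Proof.* The closure of $\{\lambda^m:m\ge1\}$ is a group, so it suffices to consider $m\ge1$. Suppose $\lambda^m\notin\sigma(T)$, and use the notation of Section 2.

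Each element of $\mathcal H$ generates the principal ideal $F_w$. By Lemma 3(ii) and compactness, there are an open set $O\supseteq\mathcal H$ and an integer $N_1$ such that $T_ny\ge0$ for all $n\ge N_1$ and all $y\in O\cap(F_w)_+$. By (4), $\mathcal H_N\subseteq O$ for large $N$. By Lemma 3(i), $T_n$ is real for large $n$.

We can thus fix $N$ for which Proposition 2 applies with $\delta=0$. Writing $A=A_N$ and $x=x_N$, we get
$$Ax\ge\kappa x .$$

For large $n$, the real operator $T_n$ maps the four vectors $w\pm\operatorname{Re}z$ and $w\pm\operatorname{Im}z$ into $F_+$. For these $n$,
$$2T_nw\ge|\operatorname{Re}(\lambda^nz)|+|\operatorname{Im}(\lambda^nz)|\ge w.$$
Now $A^j$ is a convex combination of operators $T_n$ with $n\ge jN$. So there is $j_0\ge1$ such that
$$A^jw\ge w/2,\qquad A^j(Ax-\kappa x)\ge0\qquad(j\ge j_0).$$

For $k\ge1$, the vectors $A^{j_0}w_k$ are positive because $w_k\in\mathcal H_N$. They converge to $A^{j_0}w\ne0$ as $k\to\infty$. Hence $A^{j_0}x$ is positive and nonzero. By induction, $A^{j_0+j}x\ge\kappa^jA^{j_0}x$ for all $j\ge0$, so $r(A)\ge\kappa>1$.

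But (1) gives $\|A^j\|\le\|p_N(T)^j\|$, and therefore $r(A)\le r(p_N(T))\le1$. This is a contradiction. ∎

## 4. Proof of Theorem A

The case $r(T)=0$ is trivial, so assume $r(T)=1$. Part (c) is Proposition 4 with $F=E$ and $T_n=T^n$. Part (b) is Proposition 4 with $F=\hat E$ and $T_n=\hat T^n$.

For (a), the difficulty is that individual eventual positivity need not pass to $\hat T$. We use three standard properties of a Banach lattice with order continuous norm; see [MN, Section 2.4] and [AB, Section 4.1].

- **(O1)** Order intervals are weakly compact.
- **(O2)** Every closed ideal is the range of a band projection.
- **(O3)** On order intervals, the norm topology agrees with the absolute weak topology. In particular, a weakly null, order bounded net of positive vectors is norm null.

Let $\mathcal I_0$ be the ideal generated by $E$ in $\hat E$, and let $\mathcal I$ be its closure.

**Step 1. For large $n$, $\hat T^n$ leaves $\mathcal I$ invariant and induces a positive operator on $\hat E/\mathcal I$.**

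Lemma 3(i) gives $u\in E_+$ and $n_0$ such that, for $n\ge n_0$, the operator $T^n$ is real, $T^nu\ge0$, and $T^ny\ge-\|y\|T^nu$ for $y\in E_+$. Passing to the ultrapower,
$$\hat T^ny\ge-\|y\|T^nu\qquad(y\in\hat E_+). \tag{6}$$
If $0\le y\le v\in E$, apply (6) to $y$ and to $v-y$. This gives
$$-\|v\|T^nu\le\hat T^ny\le T^nv+\|v\|T^nu. \tag{7}$$
By (7), $\hat T^n$ leaves $\mathcal I_0$, and hence $\mathcal I$, invariant. By (6), the induced operator on $\hat E/\mathcal I$ is positive.

**Step 2. The sequence $(\hat T^n|_{\mathcal I})_{n\ge n_0}$ is individually eventually positive.**

Every positive element of $\mathcal I_0$ has a representing sequence in an order interval $[0,v]$ of $E$. By (O1), taking weak limits along $\mathcal U$ defines a positive contraction $Q:\mathcal I_0\to E$. Extend it continuously to $\mathcal I$.

Fix $y\in\mathcal I_+$ and put $x=Qy$. Let $J$, $N\ge n_0$ and $\rho$ be given by Lemma 3(ii), applied to $x$ and $(T^n)$. Fix $n\ge N$. We show that $\hat T^ny\ge0$.

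The vector $y$ is a limit of elements of $\mathcal I_0\cap[0,y]$. It therefore suffices to prove $\hat T^ny'\ge0$ for $y'\in\mathcal I_0\cap[0,y]$ with $\|y-y'\|<\rho$. For such $y'$, put $x'=Qy'$. Then $0\le x'\le x$ and $\|x-x'\|<\rho$.

Represent $y'$ by a sequence $(y_k)$ in some $[0,v]\subseteq E$, and let $P$ be the band projection onto $J$. Along $\mathcal U$, the vectors $(1-P)y_k$ converge weakly to $(1-P)x'=0$. By (O3), they converge in norm. Replacing $y_k$ by $Py_k$, we may assume that $y_k\in J_+$.

Suppose $\hat T^ny'\not\ge0$. Then, for some $\alpha>0$,
$$M=\{k:\|(T^ny_k)^-\|>\alpha\}\in\mathcal U.$$
The weak closure of $\{y_k:k\in M\}$ contains $x'$. This closure is weakly compact and lies in a separable subspace, so it is weakly metrisable. Choose a sequence $(f_i)$ in $\{y_k:k\in M\}$ that converges weakly to $x'$.

By (7), all the vectors $T^nf_i$ lie in one order interval $[-g,g]\subseteq E$. Identify $E_g$ with $C(\Omega)$. If $(T^nf_i)^-$ tended to $0$ pointwise on $\Omega$, dominated convergence would make it weakly null in $C(\Omega)$, and hence in $E$. By (O3) it would be norm null, contrary to the choice of $M$.

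There is thus a point $\omega\in\Omega$ with $(T^nf_i)(\omega)<0$ for infinitely many $i$. By Mazur's theorem, $x'$ is a norm limit of convex combinations of these $f_i$. One such combination $f$ satisfies $\|f-x\|<\rho$. Since $f\in J_+$, the choice of $N$ and $\rho$ gives $T^nf\ge0$. But $(T^nf)(\omega)<0$, a contradiction.

**Step 3. Conclusion.**

Let $\lambda\in\sigma_{\rm per}(T)$, and choose $0\ne z\in\hat E$ with $\hat Tz=\lambda z$. If $z\in\mathcal I$, take $F=\mathcal I$. Otherwise take $F=\hat E/\mathcal I$ and replace $z$ by its nonzero image.

In either case, normalise $z$ and let $T_n$, for $n\ge n_0$, be the operator induced by $\hat T^n$ on $F$. This is a realisation of $\lambda$, since restrictions and quotients do not increase operator norms. By Steps 1 and 2, $(T_n)$ is individually eventually positive. Proposition 4 completes the proof. ∎

## 5. Proof of Theorem C

Suppose that $\lambda\in\sigma_{\rm per}(T)$ and $\lambda^m\notin\sigma(T)$. As before, we may take $m\ge1$. Apply Section 2 with $F=\hat E$ and $T_n=\hat T^n$ for $n\ge0$. The estimate
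$$d_+(T_nf)\le\Delta_N\|f\|\qquad(n\ge N,\ f\ge0) \tag{8}$$
passes from $E$ to $F$. Also $\Delta_0<\infty$.

Fix $t\in(0,1)$ with $e^{3t}<\kappa$, and put
$$r=1+t/N,\qquad M_N=1+N^{-1}\|R(r,T)\|.$$
Then $r^{3N}\le e^{3t}$ and $N^{-1}\sum_{n\ge0}r^{-n}\le2/t$. The hypotheses give $\liminf_N\Delta_NM_N=0$. All implied constants below are independent of $N$.

We first claim that
$$0\le a_n\le r^{-n}/N\ \text{ for all }n\quad\Longrightarrow\quad\Big\|\sum_na_nT_n\Big\|=O(M_N). \tag{9}$$
Let $V=\sum a_nT_n$ and $W=\sum(r^{-n}/N-a_n)T_n$, so that $V+W=(r/N)R(r,\hat T)$. Let $f\ge0$ with $\|f\|\le1$. By (8), $Vf$ and $Wf$ are within $O(1)$ of positive vectors $v_1$ and $v_2$. Since $\|v_1\|\le\|v_1+v_2\|=O(M_N)$, we get $\|Vf\|=O(M_N)$. Decomposing a general vector into four positive parts proves (9).

Put $\Psi=N^{-1}\sum_{n\ge N}r^{-n}T_n$. By (9) and the bound $p_{N,n}\le e^{3t}r^{-n}/N$, both $\Psi$ and $A=A_N$ have norm $O(M_N)$.

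For any vector $v$, the norms of $\operatorname{Im}v$ and $(\operatorname{Re}v)^-$ are at most $d_+(v)$. Hence Proposition 2 applies with $\delta=6\Delta_N$. Put $x=x_N$, $f=Ax-\kappa x$ and $f_0=(\operatorname{Re}f)^+$. Proposition 2 and (8) give $\|f-f_0\|=O(\Delta_N)$, while $\|f_0\|=O(M_N)$. Consequently,
$$d_+(\Psi f)\le\|\Psi\|\,\|f-f_0\|+d_+(\Psi f_0)=O(\Delta_NM_N). \tag{10}$$

Choose $\varphi\in F'_+$ with $\|\varphi\|=\varphi(w)=1$. For $n\ge N$, put $s_n=\operatorname{Re}\varphi(T_nx)+\Delta_N$, which is nonnegative by (8). Let $S=N^{-1}\sum_{n\ge N}r^{-n}s_n$. Then
$$\operatorname{Re}\varphi(\Psi f)=\sum_jp_{N,j}\frac1N\sum_{n\ge N}r^{-n}s_{n+j}-\kappa S+O(\Delta_N)\le(e^{3t}-\kappa)S+O(\Delta_N).$$
Together with (10), this gives $S=O(\Delta_NM_N)$. On the other hand,
$$e^{3t}S\ge\sum_np_{N,n}s_n\ge\operatorname{Re}\varphi(Ax)\ge\kappa\varphi(x_N)-O(\Delta_N),$$
and the right side tends to $\kappa$. Thus $\liminf_N\Delta_NM_N>0$, a contradiction. ∎

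## 6. Sharpness

### Proof of Theorem B

As in [G, Examples 2.2], we add a decaying part to a positive projection of rank one. Here the decay is only strong. We work over the reals and then complexify.

Since the norm is not order continuous, there are $u>0$ and a disjoint sequence $(x_k)$ in $[0,u]$ with $\alpha:=\inf_k\|x_k\|>0$ [MN, Theorem 2.4.2]. For finite sums,
$$\Big|\sum a_kx_k\Big|\le\max_k|a_k|\,u,\qquad\Big\|\sum a_kx_k\Big\|\ge\alpha\max_k|a_k|.$$
So the closed span $Y$ of the $x_k$ is isomorphic to $c_0$, and
$$|y|\le\alpha^{-1}\|y\|u\qquad(y\in Y). \tag{11}$$

By separability, there is a strictly positive functional $\varphi$ with $\varphi(u)=1$. The space $Y_0=Y\cap\ker\varphi$ has codimension at most one in $Y$, so it is also isomorphic to $c_0$. Sobczyk's theorem [So] states that a copy of $c_0$ in a separable Banach space is complemented. Choose a bounded projection $\Pi$ from $\ker\varphi$ onto $Y_0$, and extend it to $E$ by $\Pi u=0$.

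Choose a sequence $(e^{i\theta_k})$ in $Z$ that has every point of $Z$ as a cluster point. On $Y_0\cong c_0(\mathbb N;\mathbb R^2)$, let $S$ act on the $k$-th block as $1-1/k$ times rotation by $\theta_k$. Then $S$ is power bounded and $S^n\to0$ strongly. Its spectrum is the closure of $\{(1-1/k)e^{\pm i\theta_k}:k\ge1\}$, which meets $\mathbb T$ exactly in $Z$.

Put $T=u\otimes\varphi+S\Pi$. This operator has the form $1\oplus S\oplus0$, so it is power bounded and $\sigma_{\rm per}(T)=Z$. For $x>0$, (11) gives
$$T^nx=\varphi(x)u+S^n\Pi x\ge\big(\varphi(x)-\alpha^{-1}\|S^n\Pi x\|\big)u\ge0$$
for all large $n$.

On $\ell^2$, take a unit vector $u$ with strictly positive coordinates. Use the same construction with $\varphi=\langle\cdot,u\rangle$ and $Y_0=u^\perp$, identified isometrically with $\ell^2(\mathbb N;\mathbb R^2)$. The resulting $T$ is a real contraction. For $x,x'>0$, we have $\langle x',T^nx\rangle\to\varphi(x)\langle x',u\rangle>0$, so $T$ is weakly eventually positive. ∎

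### Proof of Theorem D

**Step 1. Nearly positive idempotents with a diagonal entry equal to $2$.**

Let $X$ be the weighted $\ell^p$-space over $\mathbb Z$ whose coordinate vectors satisfy $\|e_{-j}\|=j!$ and $\|e_j\|=1/j!$ for $j\ge0$. The coordinate functionals satisfy $\|e_i^*\|=1/\|e_i\|$. Put
$$D=e_0\otimes e_0^*,\qquad u_j=\sum_{i=0}^je_{-i},\qquad\varphi_j=\sum_{i=0}^je_i^* .$$
Both $\|u_j\|$ and $\|\varphi_j\|$ are at most $\sum_{i=0}^j i!\le2\,j!$.

For $j\ge1$, the triples $(v_a)=(e_{-j},u_{j-1},e_j)$ and $(\psi_b)=(e_{-j}^*,\varphi_{j-1},e_j^*)$ are biorthogonal. Let $\Pi_j$ be the coordinate projection onto $\{i:|i|>j\}$. Then
$$\Lambda_j(M)=\sum_{a,b=1}^3M_{ab}\,v_a\otimes\psi_b+\Pi_j$$
is a multiplicative map on $3\times3$ matrices. The matrices
$$G=\begin{pmatrix}0&1&1\\-1&2&1\\1&-1&0\end{pmatrix},\qquad H=\begin{pmatrix}0&1&1\\0&1&1\\0&0&0\end{pmatrix}$$
satisfy $G^2=G$ and $GH=HG=H$. Moreover,
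$$\Lambda_j(H)=u_j\otimes\varphi_j+\Pi_j=\Lambda_{j+1}(I_3).$$
The idempotents $G_j=\Lambda_j(G)$ therefore satisfy $G_jG_{j+1}=G_{j+1}G_j=G_{j+1}$. Hence
$$G_iG_j=G_{\max(i,j)}. \tag{12}$$

The only negative terms of $G_j$ are $-u_{j-1}\otimes e_{-j}^*$ and $-e_j\otimes\varphi_{j-1}$. Each has norm at most $2/j$. Also $u_{j-1}\otimes\varphi_{j-1}\ge D$. Writing $\mathcal L(X)_+$ for the positive operators, we obtain
$$\operatorname{dist}(G_j-2D,\mathcal L(X)_+)\le4/j. \tag{13}$$

**Step 2. An operator whose powers pass slowly through these idempotents.**

Since $\omega_n\to\infty$, we have $\sup_{n\ge1}\min(1,ns)/\omega_n\to0$ as $s\downarrow0$. We can thus choose $0=\mu_0<\mu_1<\cdots$ with $\mu_j\to1$ and
$$(1-\mu_{j-1}^n)\|G_j\|\le2^{-j}\omega_n\qquad(n\ge1,\ j\ge2).$$
The series $S=\sum_{j\ge1}(\mu_j-\mu_{j-1})G_j$ converges absolutely. By (12),
$$S^n=\sum_{j\ge1}(\mu_j^n-\mu_{j-1}^n)G_j\qquad(n\ge1).$$
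In particular, $\|S^n\|\le\|G_1\|+\omega_n$. The coefficients are nonnegative, sum to $1$, and each tends to $0$ as $n\to\infty$. So (13) gives
$$\operatorname{dist}(S^n-2D,\mathcal L(X)_+)\to0. \tag{14}$$

Every character of the commutative unital Banach algebra generated by the $G_j$ maps each $G_j$ to $0$ or $1$. Hence $\sigma(S)\subseteq[0,1]$. Each $1-G_j$ has finite rank, so $1-S$ is compact and $1\in\sigma(S)$.

**Step 3. Adding a rotation.**

For $k=0,\pm1$, let $P_k=\frac13\big(e^{2\pi ik(a-b)/3}\big)_{a,b=1}^3$. These are complementary projections of rank one on $\mathbb C^3$. The $\ell^p$-sum $X^3=X\otimes\mathbb C^3$ is lattice isometric to $\ell^p$. On it, define the real operator
$$T=S\otimes P_0+iD\otimes P_1-iD\otimes P_{-1},$$
where $\otimes$ now denotes the Kronecker product.

This operator is similar to $S\oplus iD\oplus(-iD)$. Thus $\sigma_{\rm per}(T)=\{1,i,-i\}$ and $\|T^n\|=O(\omega_n)$. Finally,
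$$T^n=(S^n-2D)\otimes P_0+D\otimes\frac23\Big(1+\cos\Big(\frac{n\pi}2+\frac{2\pi(a-b)}3\Big)\Big)_{a,b}.$$
The second summand is positive. By (14), the distance from the first summand to the positive operators tends to $0$. ∎

## 7. An application to semigroups

Arora and Glück asked whether their convergence theorem [AG, Theorem 3.1] extends from uniformly to individually eventually positive semigroups. Theorem A shows that it does on lattices with order continuous norm.

A $C_0$-semigroup with finite growth bound is *norm continuous at infinity* if, after rescaling its growth bound to $0$,
$$\lim_{t\to\infty}\limsup_{s\to0}\|e^{(t+s)\mathcal A}-e^{t\mathcal A}\|=0.$$
This includes all analytic semigroups with finite growth bound. We write $s(\mathcal A)$ for the spectral bound of the generator.

**Corollary 5.** *Let $E$ have order continuous norm. Let $(e^{t\mathcal A})_{t\ge0}$ be norm continuous at infinity, and suppose that, for each $x\ge0$, we have $e^{t\mathcal A}x\ge0$ for all large $t$. Then*
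$$\sigma(\mathcal A)\cap(s(\mathcal A)+i\mathbb R)=\{s(\mathcal A)\}.$$
*If the semigroup is also bounded and mean ergodic, it converges strongly as $t\to\infty$.*

*Proof.* We follow [AG, Section 3], using Theorem A in place of [G, Theorem 7.1]. For the first assertion, rescale the growth bound to $0$. By [MM, Theorems 1.2 and 1.9, Corollary 1.4], we have $s(\mathcal A)=0$, the set $\Sigma=\sigma(\mathcal A)\cap i\mathbb R$ is bounded, and $\sigma_{\rm per}(e^{t\mathcal A})=e^{t\Sigma}$ for $t>0$.

For all small $t>0$, this nonempty set lies in the open right half-plane. It is cyclic by Theorem A, so it equals $\{1\}$. Hence $\Sigma=\{0\}$.

If the original semigroup is bounded, it follows that $\sigma(\mathcal A)\cap i\mathbb R\subseteq\{0\}$. On the kernel of the mean ergodic projection, the adjoint of the generator then has no imaginary eigenvalues. The Arendt–Batty–Lyubich–Vũ theorem [EN, Theorem V.2.21] shows that the semigroup tends strongly to $0$ on this kernel. On the range of the projection it is the identity. ∎

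We do not decide whether Theorem A(a) extends to nonseparable lattices such as $L^\infty$.
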